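\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ent}{\operatorname{ent}}

\begin{document}
\title{Arnold Tongues and Modular Scaling\\ in the Standard Map with Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Twenty years ago Guarneri, Rebuzzini and Fishman found, by perturbation theory and numerically, that the accelerating periodic orbits of the standard map with drift fill Arnold tongues. Levi and Zhou later proved that the non-accelerating ones are very fragile. These analyses treat one rational number at a time. Here we find the order of magnitude of the width of the tongue of every real acceleration, uniformly in the acceleration and in the kick strength $\eps\le1$. In contrast with circle maps, every irrational tongue is open, and the typical width is $\eps^{4/3+o(1)}$. The reason is an exact modular symmetry: the interval of accelerations and the topological entropy are given by $\eps^{4/3}$ and $\eps^{2/3}$ times continuous functions on $SL_2(\R)/SL_2(\Z)$. For almost every drift, maps with arbitrarily weak kicks have global return maps that converge to the standard map with any prescribed kick strength.
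\end{abstract}

\section{Introduction}

A non-exact area-preserving map of the cylinder has no invariant curve going around the cylinder. The picture supplied by KAM and Aubry--Mather theory is lost, and one wants to know what replaces it. The basic example is the standard map with drift $\delta$,
\begin{equation}\label{map}
F_{\delta,\eps}:\qquad v_{n+1}=v_n+\delta+\eps\sin2\pi x_n,\qquad x_{n+1}=x_n+v_{n+1}.
\end{equation}
It has three familiar interpretations.

\medskip
{\bf 1. Pendula under torque.} Orbits of (\ref{map}) are the equilibria of a chain of coupled pendula with torque $\delta$, that is, of the tilted Frenkel--Kontorova model.

\medskip
{\bf 2. Falling atoms.} Orbits whose momentum grows linearly account for the accelerator modes observed in periodically kicked cold atoms falling under gravity \cite{GRF,Farey}.

\medskip
{\bf 3. The perturbed skew shift.} The map descends to $\T^2=\R^2/\Z^2$, where for $\eps=0$ it is the skew shift.

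\medskip
Levi and Zhou \cite{LZ}, extending Arnold's theorem on circle maps \cite{Ar}, showed that periodic orbits on the cylinder with horizontal rotation number $p/q$ survive only for $\delta=O(\eps^q)$. They also pointed to the general problem of understanding the effect of drift on the dynamics. Once there is drift, orbits accelerate, and the natural rotation number is the \emph{acceleration} $a=\lim v_n/n$. All the tongues of \cite{LZ} lie inside the single tongue $a=0$.

The tongues with rational $a=p/q$ were studied by Guarneri, Rebuzzini and Fishman \cite{GRF}. To first order in $\eps$ they are the wedges $|\delta-p/q|\le\eps/\sqrt q$. This calculation breaks down when $\eps q^{3/2}$ is of order one. The same authors observed numerically that different tongues look alike in the variables $\eps q^{3/2}$ and $q^2(\delta-p/q)$, and they explained heuristically how the Farey tree selects the observed modes.

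On the rigorous side, the interval of accelerations has a qualitative theory: see \cite{Do,AZ,ATG} for periodic orbits, dependence on the map and bounded deviations, and \cite{AZ2} for generic maps. The recent preprint \cite{Sk} shows that small smooth area-preserving perturbations of a Diophantine skew shift, with the same drift and no periodic points, are smoothly conjugate to it. The last assertion of Theorem \ref{T2} below is of a similar nature. To our knowledge, the size of an irrational tongue, of the interval of accelerations and of the entropy have not been determined before. We obtain all three. For typical parameters they are decided exactly in the range $\eps q^{3/2}\sim1$ where perturbation theory fails.

Several of our tools are borrowed. The renormalization of theta sums on the space of lattices is classical, see \cite{Ma,FF,CM}; the point here is that it renormalizes the nonlinear map (\ref{map}) exactly. Splicing supersolutions is a standard device in pinning problems \cite{DDS}. Lemma \ref{cross} belongs to the family of rigidity theorems begun by E.~Hopf \cite{Ho}, see also \cite{Kn}. Section \ref{S8} is a uniform version of the analysis of passage through resonance \cite{Ne,GRF}.

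\section{Results}

For $\delta\in\R$ and $\eps>0$ put
\[
\rho^+(\delta,\eps)=\lim_{N\to\infty}\max\frac{v_N-v_0}N,\qquad
\rho^-(\delta,\eps)=\lim_{N\to\infty}\min\frac{v_N-v_0}N,
\]
where the extrema are taken over all orbits. These are the extreme values of the mean of $\delta+\eps\sin2\pi x$ over invariant probability measures on $\T^2$. Since area is invariant, the interval $I(\delta,\eps)=[\rho^-,\rho^+]$ contains $\delta$. It is exactly the set of accelerations of orbits: the endpoints come from ergodic measures, and the interior points from Theorem \ref{T3}(i). The \emph{Arnold tongue} of $a\in\R$ has the cross-sections
\[
T_a(\eps)=\{\delta:\ a\in I(\delta,\eps)\}.
\]
Let
\[
q(a,\eps)=\min\Big\{q\ge1:\ \Big|a-\frac pq\Big|\le\frac{\eps}{\sqrt q}\ \text{ for some }p\in\Z\Big\}.
\]

\begin{thm}[Width of all Arnold tongues]\label{T1}
There are absolute constants $c,C>0$ such that for every $a\in\R$ and $0<\eps\le1$ the set $T_a(\eps)$ is a closed interval, and
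\[
\frac{c\,\eps}{\sqrt{q(a,\eps/2)}}\ \le\ |T_a(\eps)|\ \le\ \frac{C\,\eps}{\sqrt{q(a,2\eps)}}.
\]
In particular $|T_a(\eps)|\asymp\eps^{4/3}$ if $a$ is badly approximable, and $|T_a(\eps)|=\eps^{4/3+o(1)}$ as $\eps\to0$ for almost every $a$.
\end{thm}

Behind this estimate is an exact identity. Let $\mathcal L=SL_2(\R)/SL_2(\Z)$ be the space of lattices of covolume one in the $(s,u)$-plane. A nonzero vector $(s,0)$ is called \emph{horizontal}, and $\bar\Lambda$ denotes the image of $\Lambda$ under $u\mapsto-u$. Throughout the paper
\[
h=\eps^{2/3},\qquad \Lambda_{\delta,\eps}=\Big\{\Big(qh,\ \frac{p-q\delta}h\Big):\ p,q\in\Z\Big\}\in\mathcal L .
\]

\begin{thm}[Scaling law]\label{T2}
There is a continuous function $R:\mathcal L\to[0,\infty)$ such that for all $\delta\in\R$ and $\eps>0$
\[
\rho^+(\delta,\eps)=\delta+\eps^{4/3}R(\Lambda_{\delta,\eps}),\qquad
\rho^-(\delta,\eps)=\delta-\eps^{4/3}R(\bar\Lambda_{\delta,\eps}).
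\]
It is positive at every lattice without horizontal vectors. In particular $\rho^-<\delta<\rho^+$ for every irrational $\delta$ and every $\eps>0$.
\end{thm}

\begin{thm}[Shadowing and entropy]\label{T3}
{\rm(i)} If $X\in C^2(\R)$ and $X''$ takes values in a compact subset of $(\rho^-,\rho^+)$, then some orbit satisfies $\sup_n|x_n-X(n)|<\infty$.

{\rm(ii)} There is a continuous function $E:\mathcal L\to[0,\infty)$, positive at every lattice without horizontal vectors, such that the topological entropy on $\T^2$ is
\[
\ent(F_{\delta,\eps})=\eps^{2/3}E(\Lambda_{\delta,\eps})\qquad\text{for all }\delta\in\R,\ \eps>0.
\]
\end{thm}

\begin{thm}[Weak kicks reproduce strong ones]\label{T4}
For almost every $\delta$ the following holds. Given any $\delta_0\in\R$ and $K>0$, there are $\eps_n\to0$ and area-preserving diffeomorphisms $G_n$ of $\T^2$, converging to $F_{\delta_0,K}$ in $C^\infty$, such that $G_n$ is the return map of the suspension flow of $F_{\delta,\eps_n}$ to a global cross-section.
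\end{thm}

\begin{rem}
As $\eps\to0$ the lattice $\Lambda_{\delta,\eps}$ follows an orbit of the geodesic flow, and as $\delta$ runs through $[0,1]$ it describes a closed horocycle. Standard facts about these flows \cite{EW,Sa} therefore give the following statements about $\eps^{-4/3}|I(\delta,\eps)|$ and $\eps^{-2/3}\ent(F_{\delta,\eps})$ as $\eps\to0$.
\begin{itemize}
\item For badly approximable $\delta$, both stay between positive constants. Indeed, the limit set of the geodesic is compact and invariant, so none of its lattices has a horizontal vector.
\item For a quadratic irrational $\delta$, both are asymptotic to positive periodic functions of $\log\eps$.
\item For $\delta$ uniformly distributed in $[0,1]$, they converge in law to $R(\Lambda)+R(\bar\Lambda)$ and $E(\Lambda)$, where $\Lambda$ is Haar distributed.
\end{itemize}
\end{rem}

\begin{rem}
The exponent $4/3$ is that of the collective pinning of an elastic string by weak \emph{random} impurities \cite{LO}. Here there is no randomness. Its role is played by the phases $an^2/2$.
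\end{rem}

\begin{rem}
We treat only the sinusoidal force, and we make no claim about metric entropy. Positive metric entropy of $F_{0,K}$ for large $K$ was recently proved in \cite{OA,Sl}. To carry it to weak kicks by Theorem \ref{T4} one would need it to persist under small perturbations.
\end{rem}

\section{The Preliminaries}

Write $e(z)=e^{2\pi iz}$ and $\Delta x_n=x_{n+1}-2x_n+x_{n-1}$. Orbits are the real sequences with $\Delta x_n=\delta+\eps\sin2\pi x_n$. A \emph{supersolution} is a sequence with
\[
\Delta x_n\le\delta+\eps\sin2\pi x_n ,
\]
and a \emph{subsolution} satisfies the reverse inequality. The \emph{reflection} $(x,\delta)\mapsto(-x,-\delta)$ exchanges the two notions. It gives $\rho^-(\delta,\eps)=-\rho^+(-\delta,\eps)$, while $\Lambda_{-\delta,\eps}=\bar\Lambda_{\delta,\eps}$.

\begin{lemma}\label{comp}
{\rm(a)} A supersolution on $n\ge0$ satisfies $\limsup\,(x_n-x_{n-1})/n\le\rho^+$.

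{\rm(b)} If a subsolution lies below a supersolution, some orbit lies between them.

{\rm(c)} The infimum of a family of supersolutions, if finite, is a supersolution.

{\rm(d)} (Splicing.) Let $x^i$ be orbits and $n_i\le n_{i+1}$ integers such that $x^i\le x^{i+1}$ at $n_i$ and $x^i\ge x^{i+1}$ at $n_i+1$. Then the sequence equal to $x^i$ for $n_{i-1}<n\le n_i$ is a supersolution.
\end{lemma}

\begin{proof}
(a) Minimize $\sum\big(\frac12(z_{n+1}-z_n)^2+\delta z_n-\frac\eps{2\pi}\cos2\pi z_n\big)$ over the sequences $z\le x$ on $[0,N]$ with $z_0=x_0$, $z_N=x_N$. The derivative in $z_n$ is $-\Delta z_n+\delta+\eps\sin2\pi z_n$. At an interior point where $z_n=x_n$ it is $\le0$ by minimality, and it is $\ge0$ because $\Delta z_n\le\Delta x_n$. Thus $z$ is an orbit segment. Its first increment is at most that of $x$ and its last increment is at least that of $x$, which proves (a).

(b) Minimize on $[-N,N]$ between the two obstacles, argue as in (a), and let $N\to\infty$.

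(c) The infimum $\bar x$ satisfies $\bar x_{n+1}+\bar x_{n-1}\le2x_n+\delta+\eps\sin2\pi x_n$ for each $x$ in the family. Let $x_n\to\bar x_n$.

(d) At a point where $x^i$ is used, both neighboring values of the new sequence are at most those of $x^i$. If some pieces are empty, the inequalities in the hypothesis compose.
\end{proof}

By (a) and reflection, $\rho^\pm$ are nondecreasing in $\delta$. Hence $T_a(\eps)$ is an interval containing $a$. It is closed once Theorem \ref{T2} is proved.

Given an orbit, let $y$ be the piecewise linear function with $y(nh)=x_n-\delta n^2/2$. Its slope jumps at $nh$ by $(\eps/h)\sin2\pi x_n$, and $\eps/h=\sqrt h$. If $\mathrm m_t$ denotes the unit mass at $t$, then (\ref{map}) is equivalent to
\begin{equation}\label{ode}
\ddot y=\im\big(e(y)\,\mu\big)
\end{equation}
with $\mu=\mu_{\delta,\eps}=\sqrt h\,\sum_n e(\delta n^2/2)\,\mathrm m_{nh}$.

The proof of Theorem \ref{T1} runs as follows. Up to a Galilean change of variables, equation (\ref{ode}) depends only on the lattice $\Lambda_{\delta,\eps}$, and it extends continuously to all lattices (Section \ref{S4}). On compact subsets of $\mathcal L$ there is no small parameter, and we use qualitative arguments which compactness makes uniform (Sections \ref{S5} and \ref{S6}). Outside a compact set the lattice has a short vector, and this does give a small parameter (Section \ref{S8}).

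\section{Structure of the rescaled equation}\label{S4}

For $z=(s,u)$ let $(\pi_z\mu)(t)=e(ut)\mu(t+s)$. We use the metaplectic representation \cite[Ch.~4]{Fo}. To each $g\in SL_2(\R)$ it assigns a unitary operator $U_g$ on $L^2(\R)$, defined up to a unimodular factor. Up to such factors,
\[
U_{gg'}=U_gU_{g'},\qquad U_g\pi_zU_g^{-1}=\pi_{gz}.
\]
The operators $U_g$ act on Schwartz functions and on tempered distributions, and locally they can be chosen to act continuously in $g$. They include the Fourier transform, multiplication by $e(bt^2/2)$, and the dilation $\mu\mapsto h^{-1/2}\mu(\cdot/h)$.

Let $\Xi=\sum_n\mathrm m_n$. A \emph{medium} of the lattice $\Lambda=g\Z^2$ is a distribution
\[
\mu=e(c)\,\pi_zU_g\Xi,\qquad c\in\R,\ z\in\R^2.
\]
This class does not depend on the choice of $g$. Indeed, generators of $SL_2(\Z)$ act as the Fourier transform, which fixes $\Xi$ by Poisson summation, and as multiplication by $e(t^2/2)$, which sends $\Xi$ to $e(t/2)\Xi$. For each $\lambda\in\Lambda$ there is a real $c_\lambda$, unique modulo $1$, with $e(c_\lambda)\pi_\lambda\mu=\mu$.

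The distribution $\mu_{\delta,\eps}$ is obtained from $\Xi$ by the \emph{unitary} dilation by $h$, followed by multiplication by $e(\delta t^2/2h^2)$. It is therefore a medium of $\Lambda_{\delta,\eps}$. This is the reason for the choice $h=\eps^{2/3}$. We call the lattices $\Lambda_{\delta,\eps}$ \emph{kicked}. They are the lattices with a nonzero vector on the $u$-axis, so they are dense in $\mathcal L$.

In Sections \ref{S4}--\ref{S7}, constants are uniform for $\Lambda$ in a compact subset of $\mathcal L$ unless they depend on objects chosen for a particular lattice. We fix $D$ such that every closed square of side $D$ contains a point of $\Lambda$. The norm $\|\cdot\|$ is that of $L^2$.

\begin{lemma}\label{media}
{\rm(a)} There is $B$ such that $|\langle\mu,\phi\rangle|\le B\|\dot\phi\|$ for every medium $\mu$ and every $\phi\in H^1(\R)$ supported in an interval of length one.

{\rm(b)} Every medium of $\Lambda$ can be continued to media of all nearby lattices, continuously in $H^{-1}_{\rm loc}$. If $\Lambda_n\to\Lambda$, every sequence of media of $\Lambda_n$ has a subsequence converging in $H^{-1}_{\rm loc}$ to a medium of $\Lambda$.
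\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty$ and let $\psi$ be its image under the transpose of $U_g$. Then $|\langle\pi_zU_g\Xi,\phi\rangle|\le\sup_t\sum_n|\psi(t+n)|$ for all $z$, and the right side is bounded for $g$ in a compact set. So the Fourier transform of $\phi\mu$ is bounded, uniformly over media. Since translates of media are media, (a) follows. By dominated convergence of these Fourier transforms, convergence of media as distributions implies convergence in $H^{-1}_{\rm loc}$. Finally, $z$ can be reduced modulo $\Lambda$, so (b) follows from continuity in $(c,z,g)$.
\end{proof}

A \emph{solution} is a function $y\in H^1_{\rm loc}(\R)$ satisfying (\ref{ode}) in the sense of distributions. Let $\theta\in L^2_{\rm loc}$ be a primitive of $\mu$ and put $P=\dot y-\im(e(y)\theta)$. Then (\ref{ode}) becomes
\begin{equation}\label{ham}
\dot y=P+\im(e(y)\theta),\qquad \dot P=-2\pi\dot y\,\re(e(y)\theta).
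\end{equation}
This is the Hamiltonian system of $\frac12\big(P+\im(e(y)\theta)\big)^2$. The vector field is affine in $P$ and a trigonometric polynomial in $y$, with locally integrable coefficients. By Carath\'eodory's theory its solutions are global and unique, and its flow maps are smooth. They depend continuously, in $C^\infty_{\rm loc}$, on $\theta\in L^2_{\rm loc}$, and $y$ depends continuously on the data in $H^1_{\rm loc}$. Approximating $\theta$ by smooth functions, we see that the flow maps are exact and area-preserving. So is the change of $P$ caused by adding a constant to $\theta$. Thus the solutions modulo integers form a cylinder $\mathcal C$ with a natural area.

Let $\tilde\mu=e(c)\pi_{(s,u)}\mu$. If $\tilde y$ is a solution for $\tilde\mu$, then
\begin{equation}\label{gal}
y(t)=\tilde y(t-s)+u(t-s)+c
\end{equation}
is a solution for $\mu$. The momenta are related by
\[
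P(t+s)=\tilde P(t)+u-\im\big(e(\tilde y(t))k(t)\big),\qquad k(t)=e(ut+c)\theta(t+s)-\tilde\theta(t).
\]
Here $k\in H^1_{\rm loc}$, because $\dot k=2\pi iu\,e(ut+c)\theta(t+s)$. So the Galilean change (\ref{gal}) is a smooth area-preserving map which depends continuously on all the data. Hence \emph{all media of one lattice have the same dynamics}. Taking $(s,u)=\lambda\in\Lambda$ and $c=c_\lambda$, we obtain an action $y\mapsto\lambda y$ of $\Lambda$ on $\mathcal C$. When real-valued solutions are compared, $\lambda y$ includes a choice of the integer in $c_\lambda$.

We measure velocity by $w(t)=w_y(t)=y(t+1)-y(t)$.

\begin{lemma}\label{apriori}
Every solution satisfies
\begin{equation}\label{w}
\int_{t-2}^{t+2}|\dot y(t')-w(t)|^2\,dt'\le C,\qquad |w(t')-w(t)|\le C(1+|t'-t|).
\end{equation}
If $\theta$ is chosen with mean zero on $[t,t+1]$, then
\begin{equation}\label{Pw}
|P(t)-w(t)|\le C(1+|w(t)|)^{1/2}.
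\end{equation}
\end{lemma}

\begin{proof}
On an interval of length $\ell\le1$ write $y=L+\xi$, where $L$ is affine and $\xi$ vanishes at the endpoints. Test (\ref{ode}) against $\xi$. Since $e(L)\mu$ is a medium,
\[
\|\dot\xi\|^2\le B\,\Big\|\frac d{dt}\big(e(\xi)\xi\big)\Big\|\le B\big(1+2\pi\sqrt\ell\,\|\dot\xi\|\big)\|\dot\xi\|.
\]
Fix $\ell$ with $4\pi B\sqrt\ell\le1$. Then $\|\dot\xi\|\le2B$, and covering by such intervals, overlapping by half, gives (\ref{w}).

Next, $\|\theta\|_{L^2(t,t+1)}\le B$. By (\ref{ham}) and (\ref{w}), on $[t,t+\tau]$ with $\tau\le1$ the function $P$ has oscillation $O(1+|w(t)|\sqrt\tau)$ and mean $w(t)+O(\tau^{-1/2})$. Take $\tau=1/(1+|w(t)|)$.
\end{proof}

\section{The Existence of the Scaling Function}\label{S5}

For $T\ge0$ let $M(T,\Lambda)$ be the supremum of $w_y(t+T)-w_y(t)$ over all $t$ and all solutions $y$. It does not depend on the choice of the medium. The action of $\lambda$ translates $(t,w(t))$ by $\lambda$, so we may restrict to $(t,w(t))\in[0,D]^2$. By Lemma \ref{apriori} the initial data then lie in a fixed compact set, so $M(T,\cdot)$ is continuous. Since $M$ is subadditive in $T$, we can define
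\[
R(\Lambda)=\lim_{T\to\infty}\frac{M(T,\Lambda)}T=\inf_{T>0}\frac{M(T,\Lambda)}T .
\]
For $\mu_{\delta,\eps}$ we have $w(nh)=(v_n-\delta n)/h+O_{\delta,\eps}(1)$. Therefore
\begin{equation}\label{scal}
\rho^+(\delta,\eps)=\delta+h^2R(\Lambda_{\delta,\eps}),
\end{equation}
and the formula for $\rho^-$ follows by reflection. In particular $R\ge0$ on kicked lattices. It remains to prove continuity and positivity.

We say that $y$ \emph{overtakes} $z$ on $[t,t']$ if $y(t)<z(t)$ and $y(t')>z(t')$. Let $\lambda=(s,u)\in\Lambda$, $s>0$. A \emph{$\lambda$-chain} consists of solutions $y^0,\dots,y^k=\lambda y^0$ and intervals $J_1,\dots,J_k$ such that $y^{i-1}$ overtakes $y^i$ on $J_i$. We require that $J_1,\dots,J_k,J_1+s$ follow one another, with disjoint interiors. For a lattice $\Lambda'$ near $\Lambda$, we write $\lambda'=(s',u')$ for its vector near $\lambda$.

\begin{lemma}\label{chain}
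Suppose that a medium of $\Lambda$ has a $\lambda$-chain. Then for every kicked $\Lambda'$ close enough to $\Lambda$ there is a supersolution which, in the variable $y$, stays within a constant of a polynomial $Q$ with $\ddot Q=u'/s'$. The constant does not depend on $\Lambda'$. Consequently $R(\Lambda')\ge u'/s'$.
\end{lemma}

\begin{proof}
Continue the medium to $\Lambda'$, keep the initial data of $y^0,\dots,y^{k-1}$, and put $y^k=\lambda'y^0$. The inequalities are strict, so we get a $\lambda'$-chain. Extend it to all $i\in\Z$ by $y^{i+k}=\lambda'y^i$, $J_{i+k}=J_i+s'$; intervals with a common endpoint can be shortened slightly beforehand, so that they remain in order.

The differences $y^{i-1}-y^i$ are now linear between kicks. Each is increasing on the step that continues to the right from its last zero in $J_i$. Splicing at these steps by Lemma \ref{comp}(d) gives a supersolution $Y$ with $Y(t+s')=Y(t)+u't+c_{\lambda'}$. A polynomial $Q$ with $\ddot Q=u'/s'$ and $Q(0)=0$ satisfies the same relation. So $Y-Q$ is periodic, and it is uniformly bounded on one period. The last claim follows from Lemma \ref{comp}(a) and (\ref{scal}).
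\end{proof}

\begin{lemma}\label{dev}
The function $R$ is continuous and nonnegative, and
\begin{equation}\label{bd}
0\le M(T,\Lambda)-TR(\Lambda)\le C\qquad\text{for all }T\ge0.
\end{equation}
For every $\beta<R(\Lambda)$ there is a $\lambda$-chain with $u/s>\beta$.
\end{lemma}

\begin{proof}
Choose $y$ and $t$ at which $M=M(T,\Lambda)$ is attained. Choose $\lambda\in\Lambda$ with
\[
T+1\le s\le T+1+D,\qquad M-C_1-D\le u\le M-C_1 .
\]
If the constant $C_1$ is large enough, then by (\ref{w})
\[
w_{\lambda y}(t+s)=w_y(t)+u\le w_y(t+T)-C_1\le w_y(t+s)-2 .
\]
Thus $y-\lambda y$ increases by at least $2$ on $[t+s,t+s+1]$. With a suitable integer in $c_\lambda$, the pair $y,\lambda y$ is a $\lambda$-chain. Since $M\ge TR$, taking $T$ large proves the last claim.

If $\Lambda$ is kicked, Lemma \ref{chain} gives $u\le sR(\Lambda)$. As $0\le R\le M(1,\Lambda)\le C$, this proves (\ref{bd}) for kicked lattices. For them
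\[
|M(T,\Lambda)/T-M(T',\Lambda)/T'|\le C/T+C/T' .
\]
By continuity and density this inequality holds for all lattices, locally uniformly. So $M(T,\cdot)/T$ converges locally uniformly, and the remaining claims follow.
\end{proof}

\section{The Crossing Lemma}\label{S6}

The following lemma expresses the non-integrability of every medium.

\begin{lemma}[Crossing]\label{cross}
Every medium has solutions $y,z$ and times $t_1<t_2<t_3$ at which $y-z$ has the signs $-,+,-$.
\end{lemma}

\begin{proof}
We may replace the medium by any other medium of $\Lambda$. Let $T$ be large. Let $\chi$ equal $1$ on $[1,T-1]$ and $0$ outside $[0,T]$, and be linear in between. The constants below depend neither on $T$ nor on the medium.

\emph{A solution with large action.} For $\mu_{\delta,\eps}$ the quantity $\re\langle\mu,\chi e(y)\rangle=\sqrt h\sum\chi(nh)\cos2\pi x_n$ has mean zero over initial points in $\T^2$. So some solution satisfies
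\begin{equation}\label{neg}
\re\langle\mu,\chi e(y)\rangle\le0 .
\end{equation}
A change (\ref{gal}) with $s=0$ preserves (\ref{neg}) and makes $y(0)=w(0)=0$. Approximating $\Lambda$ by kicked lattices and using Lemmas \ref{media} and \ref{apriori}, we obtain (\ref{neg}) for some medium $\mu$ of $\Lambda$ and some solution $y$. By another such change we may assume $y(0)=y(T)=0$.

Equation (\ref{ode}) is the Euler--Lagrange equation of
\[
\mathcal A(z)=\tfrac12\|\dot z\|^2-\tfrac1{2\pi}\re\langle\mu,e(z)-1\rangle,\qquad z\in H^1_0(0,T).
\]
Put $b=\frac1{2\pi}\re\langle\mu,\chi\rangle$. Applying Lemma \ref{media}(a) to $(1-\chi)(e(z)-1)$ gives
\begin{equation}\label{act}
\mathcal A(z)=b+\tfrac12\|\dot z\|^2-\tfrac1{2\pi}\re\langle\mu,\chi e(z)\rangle+O\big(\|\dot z\|_{L^2([0,1]\cup[T-1,T])}\big).
\end{equation}
With (\ref{neg}) this yields $\mathcal A(y)\ge b-C$.

\emph{A path with small action.} The media of $\Lambda$ form a compact set. None vanishes on $(0,\infty)$, since its support is invariant under a nonzero translation. Hence there are $\ell,c>0$ such that, for each medium, each interval of length $\ell$ supports a complex $H^1$ function $\phi_i$ with $\|\dot\phi_i\|\le1$ and $\langle\mu,\phi_i\rangle\ge c$. Let $\phi$ be the sum of $N=\lfloor(T-2)/\ell\rfloor$ such functions on non-overlapping intervals in $[1,T-1]$. For small $\tau>0$ put
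\[
z_x=x\chi+\tau\im\big(e(-x)\phi\big),\qquad 0\le x\le1 .
\]
On $[1,T-1]$ the mean of $e(z_x)$ over $x$ is $\pi\tau\phi$, up to an error which is $O(\tau^2)$ in $H^1_0$ on each of the $N$ intervals and zero elsewhere. The two end intervals contribute $O(1)$ to (\ref{act}). So
\[
\int_0^1\mathcal A(z_x)\,dx\le b-\tfrac12c\tau N+C\tau^2N+C .
\]
Taking first $\tau$ small and then $T$ large, we see that $y$ does not minimize $\mathcal A$.

\emph{Conclusion.} The functional $\mathcal A$ is coercive and weakly lower semicontinuous, so it has a minimizer $z$. This extends to a solution different from $y$, and $d=y-z$ vanishes at $0$ and $T$. By (\ref{ham}), $\dot d=P_y-P_z+fd$ with $f\in L^2_{\rm loc}$. By uniqueness $P_y\ne P_z$ at every zero of $d$. Thus $d\exp(-\int f)$ is a $C^1$ function whose zeros are simple, and it has at least two. Exchanging $y$ and $z$ if necessary, we get the required signs.
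\end{proof}

\begin{lemma}[Locking]\label{lock}
If $R(\Lambda)=0$, then $\Lambda$ contains a vector $\lambda=(s,0)$, $s>0$, and $R(\Lambda')\ge u'/s'$ for all $\Lambda'$ near $\Lambda$.
\end{lemma}

\begin{proof}
By (\ref{bd}), $w(t')\le w(t)+C_0$ for every solution and all $t'\ge t$. Take $y,z,t_i$ from Lemma \ref{cross}. Let $\mathcal U$ be a small neighborhood of $y$ consisting of solutions with the same three signs relative to $z$.

For every $\gamma>0$ the lattice has a vector with $s>t_3-t_1$ and $0\le u<\gamma$. Indeed, either it has a horizontal vector, or every horizontal half-line is dense in $\R^2/\Lambda$. Adding such vectors, we get $\lambda_i=(s_i,u_i)\in\Lambda$, $i\ge1$, with $s_i>0$, $s_{i+1}-s_i>t_3-t_1$ and $0\le u_i\le u_{i+1}\le1$.

We claim that the sets $\lambda_i\mathcal U\subset\mathcal C$ are not disjoint. On $\lambda_i\mathcal U$ the velocity $w(s_i)$ is bounded independently of $i$. Hence there is $L\ge C_0$ such that $w(0)\ge-L$ and $w(T)\le L$ on $\lambda_i\mathcal U$ whenever $T\ge s_i$. Let $P_0,P_T$ be the momenta at times $0,T$, normalized as in (\ref{Pw}). By (\ref{Pw}) there is $L'$, independent of $T$, such that
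\[
w(0)\ge-L\ \Rightarrow\ P_0\ge-L',\qquad w(T)\le L\ \Rightarrow\ P_T\le L'.
\]
If $P_0<-L'$, then $w(0)<-L$, so $w(T)\le L$ and $P_T\le L'$. Thus the half-cylinder $\{P_0<-L'\}$ is contained in $\{P_T\le L'\}$. By exactness their difference has area $2L'$. It contains every $\lambda_i\mathcal U$ with $s_i\le T$, and these sets have equal positive areas. Taking $T$ large proves the claim.

So there are $y',y''\in\mathcal U$ and $\lambda=\lambda_j-\lambda_i=(s,u)$, $j>i$, with $y'=\lambda y''$. Now $z$ overtakes $y'$ on $[t_2,t_3]$, and $y'=\lambda y''$ overtakes $\lambda z$ on $[t_1+s,t_2+s]$. Hence $z,y',\lambda z$ is a $\lambda$-chain. By Lemma \ref{chain} and continuity, $R(\Lambda')\ge u'/s'$ for all $\Lambda'$ near $\Lambda$. Since $u\ge0$ and $R(\Lambda)=0$, we must have $u=0$.
\end{proof}

Theorem \ref{T2} follows from (\ref{scal}) and Lemmas \ref{dev} and \ref{lock}.

\section{Entropy and return maps}\label{S7}

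In this section we prove Theorems \ref{T3} and \ref{T4}.

\begin{lemma}\label{shadow}
Let $-R(\bar\Lambda)<\alpha\le\beta<R(\Lambda)$. There is $C$ such that for every $\Lambda_{\delta,\eps}$ close enough to $\Lambda$, and every $X\in C^2(\R)$ with $\alpha\le\ddot X\le\beta$, some orbit satisfies $|x_n-\delta n^2/2-X(nh)|\le C$ for all $n$.
\end{lemma}

\begin{proof}
By Lemmas \ref{chain} and \ref{dev} there is a supersolution $Y$ within a constant of a quadratic $Q$ with $\beta+\gamma\le\ddot Q\le C$, where $\gamma>0$. Given a kick time $t_0$, choose a vector $\lambda$ of $\Lambda_{\delta,\eps}$ with $0\le s\le D$ and $|u+\dot Q(t_0)-\dot X(t_0)|\le D$. The function $\lambda Q-X$ has second derivative at least $\gamma$ and bounded derivative at $t_0$. So its value at $t_0$ exceeds its minimum by a bounded amount. Adding an integer to $\lambda Y$, we get a supersolution which is $\ge X$ at all kick times and $\le X+C$ at $t_0$.

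The infimum over $t_0$ is a supersolution between $X$ and $X+C$. By reflection there is a subsolution between $X-C$ and $X$. Apply Lemma \ref{comp}(b).
\end{proof}

Taking $\Lambda=\Lambda_{\delta,\eps}$ gives Theorem \ref{T3}(i).

\begin{proof}[Proof of Theorems \ref{T3}{\rm(ii)} and \ref{T4}]
\emph{The flow of a lattice.} Let $\Lambda$ act on $\R\times\mathcal C$ by $\lambda(t,y)=(t+s,\lambda y)$. Fix $\varrho\in C_c^\infty(0,1)$ with integral one and put
\[
W(t,y)=\int\varrho(t'-t)\,\dot y(t')\,dt'.
\]
This function is smooth. By (\ref{w}), $W-w$ is bounded and $|\partial_tW|\le C_2$. The map $(t,y)\mapsto(t,W)$ is proper by (\ref{Pw}), and it carries the action of $\lambda$ to translation by $\lambda$. Hence $(\R\times\mathcal C)/\Lambda$ is a compact manifold, on which translation in $t$ induces a smooth volume-preserving flow. By (\ref{gal}) this flow depends only on $\Lambda$, up to conjugacy. Let $E(\Lambda)$ be its topological entropy.

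For $\Lambda_{\delta,\eps}$, the vector $(0,1/h)$ acts on orbits by $x_n\mapsto x_n+n$, and the vector $(h,-\delta/h)$ acts by $x_n\mapsto x_{n-1}$. So the flow is the suspension of $F_{\delta,\eps}:\T^2\to\T^2$ with roof $h$, and $\ent(F_{\delta,\eps})=hE(\Lambda_{\delta,\eps})$.

\emph{Other cross-sections.} Let $\lambda_1,\lambda_2$ be a basis of $\Lambda$ with $s_2u_1-s_1u_2=1$ and $u_1>2C_2|s_1|$. The function $u_1t-s_1W$ is invariant under $\lambda_1$ and increases by $1$ under $\lambda_2$. Its time derivative is within $C_2|s_1|$ of $u_1$. Its zero set therefore defines a compact global cross-section, diffeomorphic to $\mathcal C/\lambda_1$. The return map $G_\Lambda$ is induced by $\lambda_2^{-1}$, and the bounds on the return time give
\begin{equation}\label{ent}
(u_1-C_2|s_1|)\ent(G_\Lambda)\le E(\Lambda)\le(u_1+C_2|s_1|)\ent(G_\Lambda).
\end{equation}

We claim that $G_{\Lambda'}\to G_\Lambda$ in $C^\infty$ as $\Lambda'\to\Lambda$, after identifying the sections. Identify the cylinders by initial data, so that $\lambda_i'\to\lambda_i$ in $C^\infty_{\rm loc}$. Using a partition of unity, choose a compactly supported smooth $f:\mathcal C\to\R^N$ such that $\sum_kf\circ\lambda_1^k$ embeds $\mathcal C/\lambda_1$. The map $\lambda_1'$ increases $W(0,\cdot)$ by an amount between $u_1'/2$ and $2u_1'$. So the sums $\sum_kf\circ(\lambda_1')^k$ are locally uniformly finite, and they converge in $C^\infty$ on a compact set containing fundamental domains of all the $\lambda_1'$. Composing with the nearest-point projection onto the embedded surface gives diffeomorphisms $\mathcal C/\lambda_1'\to\mathcal C/\lambda_1$ which tend to the identity in local coordinates. This proves the claim. The invariant area forms also converge, and by Moser's argument they can be made equal after normalization.

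\emph{Continuity of $E$.} Topological entropy is continuous on the $C^\infty$ diffeomorphisms of a compact surface \cite{New}. Since $|s_1|/u_1$ can be chosen arbitrarily small, (\ref{ent}) shows that $E$ is continuous at $\Lambda$.

\emph{Positivity of $E$.} If $\Lambda$ has no horizontal vector, Lemma \ref{shadow} applies with $\beta=-\alpha>0$. Take $\phi\in C_c^\infty(0,L)$ with $|\ddot\phi|\le\beta$ and with maximum much larger than the constant of that lemma. This is possible for large $L$. Shadow the $2^m$ functions $\sum_{0\le i<m}\sigma_i\phi(t-iL)$, $\sigma_i\in\{0,1\}$.

Choose $\gamma>0$ with $(4+2\pi\eps)\gamma<1$. Suppose that two orbits satisfy $\operatorname{dist}(x_n-x_n',\Z)<\gamma$ for $0\le n\le mL/h+1$. Then the nearest integers have zero second difference, so $x_n-x'_n$ is within $\gamma$ of an affine function. By the choice of $\phi$ this is impossible for two of our $2^m$ orbits. They are therefore $\gamma$-separated on $\T^2$, and $\ent(F_{\delta,\eps})\ge h\log2/L$ for all kicked lattices near $\Lambda$. By continuity $E(\Lambda)\ge\log2/L$.

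\emph{Theorem \ref{T4}.} For almost every $\delta$ the geodesic $\Lambda_{\delta,\eps}$, $\eps\to0$, accumulates at every point of $\mathcal L$. This follows from ergodicity, since $\delta$ parametrizes an unstable horocycle \cite{EW}. Choose $\eps_n\to0$ with $\Lambda_{\delta,\eps_n}\to\Lambda=\Lambda_{\delta_0,K}$. For the basis $(0,K^{-2/3})$, $(K^{2/3},-\delta_0K^{-2/3})$ we have $G_\Lambda=F_{\delta_0,K}$, and the claim above applies.
\end{proof}

\section{Passage through resonances}\label{S8}

We turn to lattices with a short vector. All constants in this section are absolute.

\begin{lemma}\label{cusp}
There are $\sigma,c,C>0$ with the following property. Let $p/q$ be reduced, $s=qh$ and $r=|p-q\delta|/h$. Suppose that $\sqrt s\le\sigma$ and $r\le\sigma$.

{\rm(a)} If $r\le\frac23\sqrt s$, then $p/q\in I(\delta,\eps)$.

{\rm(b)} If $r\ge\frac32\sqrt s$, then $|\rho^\pm-\delta|\le Ch^2\sqrt r$.

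{\rm(c)} If $r\ge\frac13\sqrt s$ and $\delta>p/q$, then $\rho^+-\delta\ge ch^2\sqrt r$.
\end{lemma}

\begin{proof}
By reflection assume $\delta\ge p/q$. Put
\[
\kappa=\eps q^{3/2}=s^{3/2},\qquad \eta=q^2(\delta-p/q)=sr .
\]
Both are small. Also $\kappa/\eta=\sqrt s/r$ and $\kappa\sqrt\eta/q^2=h^2\sqrt r$.

Let $Q_n=pn(n-q)/2q$, so that $Q_{n+q}=Q_n+pn$. We now write $y(n/q)=x_n-Q_n$ and interpolate by arcs with $\ddot y=\eta$. Then (\ref{map}) becomes
\begin{equation}\label{per}
\ddot y=\eta+\kappa\im(e(y)\nu),\qquad
\nu=q^{-1/2}\sum_ne(Q_n)\,\mathrm m_{n/q}=\sum_{j\in\Z}\gamma_je(-jt).
\end{equation}
The coefficients are the Gauss sums $\gamma_j=q^{-1/2}\sum_{n\bmod q}e(Q_n+jn/q)$. Expanding $|\gamma_j|^2$ with $Q_{n+m}-Q_n=Q_m+pnm/q$ shows that $|\gamma_j|=1$. By Cauchy--Schwarz and Parseval,
\begin{equation}\label{nu}
|\langle\nu,e(wt)\phi\rangle|\le\sum_j|\hat\phi(j-w)|\le C\|\dot\phi\|
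\end{equation}
for every real $w$ and every $\phi\in H^1$ supported in an interval of length $2$.

\medskip\noindent{\bf Proof of (a).}
As in \cite{LZ}, we prescribe a phase $y_0$ and solve for the drift. To a $1$-periodic $\xi\in H^1$ of mean zero, assign the periodic second primitive, of mean zero, of $\kappa\im(e(y_0+\xi)\nu)$ minus its mean. For small $\kappa$ this is a contraction of the unit ball, and its fixed point is $O(\kappa)$. Then $y_0+\xi$ is a periodic solution of (\ref{per}) with $\eta$ replaced by $-\kappa\im(e(y_0)\gamma_0)+O(\kappa^2)$. It gives an orbit with acceleration $p/q$. Take $e(y_0)\gamma_0=\pm i$. Since $T_{p/q}$ is an interval, it contains all drifts with $|\eta|\le\frac23\kappa$.

\medskip\noindent{\bf A recurrence.}
In (b) and (c) we have $\kappa\le3\eta$. Put $y_m=y(m)$ and $w_m=y_{m+1}-y_m$. The energy estimate in the proof of Lemma \ref{apriori}, used with (\ref{nu}), shows that $y(t)-y_m-w_m(t-m)$ is $O(\eta)$ in $H^1(m-1,m+1)$. Test (\ref{per}) against $(1-|t-m|)_+$. This gives
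\begin{equation}\label{rec}
w_m-w_{m-1}=\eta+\kappa\im\big(e(y_m)\psi(w_m)\big)+O(\kappa\eta),
\end{equation}
where
\[
\psi(w)=\langle\nu,e(wt)(1-|t|)_+\rangle=\sum_j\gamma_j\frac{\sin^2\pi(w-j)}{\pi^2(w-j)^2}.
\]
Thus $|\psi|\le1$ and $\psi(j)=\gamma_j$, and $|\psi'|\le C$ by (\ref{nu}). In particular $|w_m-w_{m-1}|\le5\eta$.

\medskip\noindent{\bf Proof of (b).}
Now $\kappa\le\frac23\eta$, so $\eta/4\le w_m-w_{m-1}\le2\eta$. Among at most $1/\eta$ consecutive indices, only $O(\eta^{-1/2})$ have $\operatorname{dist}(w_m,\Z)<\sqrt\eta$. The others form $O(1)$ runs. On each run the $w_m$ are monotone and stay $\sqrt\eta$ away from the integers, so $\sum e(y_m)=O(\eta^{-1/2})$ by the Kusmin--Landau inequality \cite[Ch.~2]{GK}. Moreover $\psi(w_m)$ has variation $O(1)$ over these indices. Summing (\ref{rec}) by parts, we find that in $N=\lfloor1/\eta\rfloor$ steps $w$ increases by $N\eta+O(\kappa\eta^{-1/2})$. Hence every acceleration equals $p/q+q^{-2}(\eta+O(\kappa\sqrt\eta))$, which is (b).

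\medskip\noindent{\bf Proof of (c).}
For each resonance $w=j$ we construct an orbit that gains speed there, and then we splice these orbits.

Choose a solution $y^j$ with $e(y_0)\gamma_j=1$ and $w_0=j$, by minimizing the action with prescribed $y(0)$ and $y(1)$. Put $z_m=y_m-y_0-jm$ and $\omega_m=z_{m+1}-z_m$. Then $z_0=z_1=0$ and
\begin{equation}\label{rec2}
\omega_m-\omega_{m-1}=\eta+\kappa\im\big(e(z_m)\psi_j(\omega_m)\big)+O(\kappa\eta),
\end{equation}
where $\psi_j(\omega)=\bar\gamma_j\psi(j+\omega)$ and $\psi_j(0)=1$. Let $k=\kappa/\eta\le3$. Fix a large constant $A$ and put $m_1=\lfloor A\eta^{-1/2}\rfloor$. Below, $o(1)$ refers to $\eta\to0$ with $A$ fixed, uniformly in $j,k,p,q$.

\emph{Near the resonance.} For $|m|\le m_1$ we have $|\omega_m|\le5A\sqrt\eta$, so $\Delta z_m=\eta(1+k\sin2\pi z_m+o(1))$. This is a consistent difference scheme, with step $\sqrt\eta$, for
\[
\ddot Z=1+k\sin2\pi Z,\qquad Z(0)=\dot Z(0)=0 .
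\]
Hence $z_m=Z(m\sqrt\eta)+o(1)$ and $\omega_m=\sqrt\eta\,(\dot Z(m\sqrt\eta)+o(1))$. The function $Z$ is even and
\[
\dot Z^2=2Z+\tfrac{2k}\pi\sin^2\pi Z .
\]
So $\sqrt{2Z}\le\dot Z\le\sqrt{2Z+2}$ for $t\ge0$, which implies $t\le\dot Z(t)\le t+\sqrt2$. In particular $|\omega_{\pm m_1}\mp\eta m_1|\le2\sqrt\eta$. Summing (\ref{rec2}), we get
\begin{equation}\label{gain}
\omega_{m_1}-\omega_{-m_1}-2\eta m_1=\frac\kappa{\sqrt\eta}\left(2\int_0^{Z(A)}\frac{\sin2\pi z\;dz}{\big(2z+\frac{2k}\pi\sin^2\pi z\big)^{1/2}}+o(1)\right).
\end{equation}
Pairing $z=i+\zeta$ with $z=i+1-\zeta$, $0<\zeta<\frac12$, shows that each full period contributes a positive amount. By compactness of $0\le k\le3$, the first contributes at least some $c_0>0$. The last, incomplete period contributes $O(1/A)$.

\emph{Away from the resonance.} We claim that
\begin{equation}\label{tail}
|\omega_m-\omega_{m'}-\eta(m-m')|\le\frac{C\kappa}{\eta m'}\qquad\text{for }m_1\le m'\le m\le\frac2{3\eta},
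\end{equation}
with $C$ independent of $A$. Suppose inductively that $\eta i/2\le\omega_i\le\frac34$ for $m_1\le i\le m$. Write
\[
e(z_i)\psi_j(\omega_i)=\big(e(z_{i+1})-e(z_i)\big)b(\omega_i),\qquad b(\omega)=\frac{\psi_j(\omega)}{e(\omega)-1}.
\]
On $(0,\frac34]$ we have $|b|\le C/\omega$ and $|b'|\le C/\omega^2$. Summation by parts bounds the sum over $m'<i\le m$ by
\[
\frac C{\eta m'}+C\eta\sum_{i>m'}(\eta i)^{-2}\le\frac{C}{\eta m'} .
\]
The error terms in (\ref{rec2}) add up to $O(\kappa)$. This proves (\ref{tail}) up to $m$. With $m'=m_1$ and $A$ large it gives $|\omega_m-\eta m|\le3\sqrt\eta$, so the inductive hypothesis extends to $m+1$. Negative indices are treated in the same way.

Combine (\ref{gain}) and (\ref{tail}), and fix $A$ so large that the terms $O(1/A)$ are small compared with $c_0$. For small $\eta$ we obtain numbers $G_j^\pm$ with $|G_j^\pm|\le3\sqrt\eta$ such that
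\[
\omega_m=\eta m+G_j^\pm+O(\eta)\quad\text{for }\frac1{3\eta}\le\pm m\le\frac2{3\eta},\qquad\quad G_j^+-G_j^-\ge\frac{c_1\kappa}{\sqrt\eta}.
\]

\emph{Splicing.} Let $N_0=0$ and $N_{j+1}-N_j=\lceil(1-G_j^++G_{j+1}^-)/\eta\rceil+C_3$, with a large integer constant $C_3$. The functions $Y^j(t)=y^j(t-N_j)$ solve (\ref{per}). For $0.4/\eta\le m-N_j\le0.6/\eta$, the increment of $Y^j-Y^{j+1}$ on $[m,m+1]$ is
\[
\eta(N_{j+1}-N_j)-1+G_j^+-G_{j+1}^-+O(\eta)\ge20\eta .
\]
So this difference grows by more than $2$ on that window. After adding suitable integers, $Y^j$ overtakes $Y^{j+1}$ there for every $j\ge0$. Lemma \ref{comp}(d) gives a supersolution with $w_{N_j}=j$, and
\[
\eta N_j\le j\big(1-c_1\kappa\eta^{-1/2}+C\eta\big)+O(1).
\]
Since $\kappa\eta^{-3/2}=r^{-3/2}$ is large, the term $C\eta$ is at most $\frac12c_1\kappa\eta^{-1/2}$. By Lemma \ref{comp}(a),
\[
\rho^+\ge\frac pq+\frac1{q^2}\limsup_{j\to\infty}\frac j{N_j}\ge\delta+\frac{c_1\kappa\sqrt\eta}{2q^2}.\qedhere
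\]
\end{proof}

\section{Completion of the proof of the main theorem}

Let $\Lambda=\Lambda_{a,\eps}$ and put
\[
S_b=\min\{s>0:\ (s,u)\in\Lambda,\ |u|\le b\sqrt s\}=h\,q(a,b\eps).
\]
We must show that
\begin{equation}\label{goal}
c\,S_{1/2}^{-1/2}\le h^{-2}|T_a(\eps)|\le C\,S_2^{-1/2}.
\end{equation}
Replacing $a$ by $a+\eta h^2$ replaces $\Lambda$ by $\Lambda^\eta=\{(s,u-\eta s):(s,u)\in\Lambda\}$. Let $\mathcal K(\tau)$ be the set of lattices with no nonzero vector in the box $|s|<\tau^2$, $|u|<\tau$. It is compact by Mahler's criterion. Fix $\tau$ sufficiently small in terms of the constants of Lemma \ref{cusp}.

\medskip\noindent{\bf The case $\Lambda\in\mathcal K(\tau)$.}
Here $\tau^2/4\le S_2\le S_{1/2}\le4D^2+D$. So we need $|T_a|\asymp h^2$.

By compactness it suffices to prove the lower bound for $\Lambda$ near a given $\Lambda_0\in\mathcal K(\tau)$. If $R(\Lambda_0)>0$, there is $\eta>0$ with $R(\Lambda^{-\eta})\ge\eta$ for all such $\Lambda$. For $\delta=a-\eta h^2$ we then have $\rho^-\le\delta<a\le\rho^+$, so $|T_a|\ge\eta h^2$. The case $R(\bar\Lambda_0)>0$ is symmetric.

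If both numbers vanish, apply Lemma \ref{lock} to $\Lambda_0$ and to $\bar\Lambda_0$. The horizontal vectors of $\Lambda_0$ continue to multiples of a single vector $(qh,(p-qa)/h)$ of $\Lambda$. Hence there is $\eta>0$ such that $\rho^-\le p/q\le\rho^+$ whenever $|\delta-a|\le\eta h^2$. The interval $I(\delta,\eps)$ then contains both $p/q$ and $\delta$. It contains $a$ when $\delta$ lies on the side of $a$ opposite to $p/q$ (on either side if $a=p/q$). Again $|T_a|\ge\eta h^2$.

For the upper bound fix $\eta_0>\max_{\mathcal K(\tau/2)}R$. We claim that $\Lambda^\eta\in\mathcal K(\tau/2)$ for some $\eta\in[\eta_0,3\eta_0]$. If $\eta_0$ itself fails, then $\Lambda$ has a primitive vector with $|s|<\tau^2/4$ and $|u-\eta_0s|<\tau/2$. Since $|u|\ge\tau$, we get $\eta_0|s|>\tau/2$. So $|u-\eta s|=\tau/2$ for some $\eta\in[\eta_0,3\eta_0]$. A lattice of covolume one with a primitive vector on the boundary of so small a box has no nonzero vector inside it, which proves the claim. Now $\rho^-(a+\eta h^2,\eps)>a$ by Theorem \ref{T2}. Together with its reflection this gives $|T_a|\le6\eta_0h^2$.

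\medskip\noindent{\bf The case $\Lambda\notin\mathcal K(\tau)$.}
There is a primitive vector $(s,u)=(qh,(p-qa)/h)$ in the box. As $h\le1$, we can take $q>0$. By reflection assume $a\ge p/q$, and put $r=|u|$, so that $a-p/q=h^2r/s$. Any independent vector $(s',u')\in\Lambda$ with $s'>0$ and $|u'|\le\sqrt{s'}$ satisfies $s\sqrt{s'}+s'r\ge1$. Hence
\begin{equation}\label{other}
s'\ge\min\{1/(4s^2),\ 1/(2r)\}.
\end{equation}

\emph{Lower bound, $r\le\frac12\sqrt s$.} By (\ref{other}), $S_{1/2}=s$. By Lemma \ref{cusp}(a), $T_a$ contains $[a,\ p/q+\frac23h^2s^{-1/2}]$. This interval has length at least $\frac16h^2s^{-1/2}$.

\emph{Lower bound, $r>\frac12\sqrt s$.} No multiple of $(s,u)$ is admissible in $S_{1/2}$, so $S_{1/2}\ge1/(2r)$ by (\ref{other}). Let $\delta=a-\frac c2h^2\sqrt r$, with $c$ from Lemma \ref{cusp}. Passing from $a$ to $\delta$ decreases $r$ by $\frac c2s\sqrt r\le r/3$. So Lemma \ref{cusp}(c) applies and gives $\rho^+(\delta,\eps)\ge a$. Thus $|T_a|\ge\frac c2h^2\sqrt r$.

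\emph{Upper bound, $r\le2\sqrt s$.} Here $S_2\le s$. For $\delta=p/q\pm3h^2s^{-1/2}$, Lemma \ref{cusp}(b) gives
\[
|\rho^\pm-\delta|\le C\sqrt3\,h^2s^{1/4}<h^2s^{-1/2}\le|\delta-a| .
\]
Neither of these drifts lies in $T_a$, so $|T_a|\le6h^2s^{-1/2}$.

\emph{Upper bound, $r>2\sqrt s$.} Complete $(s,u)$ to a basis by a vector with $s'>0$ and $|u'|\le r$. Then $\frac12\le s'r\le2$, so $S_2\le2/r$. Let $\delta=a\pm2Ch^2\sqrt r$, with $C$ from Lemma \ref{cusp}. This changes $r$ by $2Cs\sqrt r\le r/4$. So Lemma \ref{cusp}(b) applies and gives $|\rho^\pm-\delta|<|\delta-a|$. Thus $|T_a|\le4Ch^2\sqrt r$.

\medskip
This proves (\ref{goal}). It remains to check the two special cases in Theorem \ref{T1}. If $\operatorname{dist}(qa,\Z)\ge c_aq^{-1-\gamma}$ for all $q$, then $q(a,\eps)\ge(c_a/\eps)^{2/(3+2\gamma)}$. On the other hand, the first continued fraction denominator $q_n\ge\eps^{-2/3}$ is admissible in the definition of $q(a,\eps)$, and $q_n\le c_a^{-1}q_{n-1}^{1+\gamma}$. One can take $\gamma=0$ for badly approximable $a$, and any $\gamma>0$ for almost every $a$. So $q(a,\eps)\asymp\eps^{-2/3}$ in the first case and $q(a,\eps)=\eps^{-2/3+o(1)}$ in the second. Theorem \ref{T1} is proved. \qed

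\end{document}
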